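# Trace Complexity of Network Inference without Degree Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

In network inference one observes when each node is infected in several epidemics, and must recover the graph on which they spread. Apart from trees, the known guarantees deteriorate with the maximum degree, so they say little about networks with hubs. We determine which networks can be reconstructed from polylogarithmically many traces.

Let $\rho$ be the least number such that, for every $k$, no two nodes are joined by more than $\rho^k$ simple paths with $k$ edges. We give a polynomial-time algorithm that reconstructs every connected $n$-node graph from $O(\rho^2\log n)$ complete traces, and we show that this bound cannot be improved in the worst case. Conversely, *every* graph has a pair of nodes whose adjacency takes $\Omega(\rho/\log^3 n)$ traces to decide, even if the rest of the graph is revealed.

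It follows that $O(\log^3 n)$ traces suffice for Barabási–Albert networks, and that power-law random graphs have a phase transition at degree exponent $\gamma=3$. Their trace complexity is $O(\log n)$ for $\gamma>3$, and $n^{3-\gamma}$ up to logarithmic factors for $2<\gamma<3$. We also prove a precision and recall guarantee for all connected graphs, and extend the characterization to epidemics that die out.

## 1 Introduction

When a virus or a rumor moves through a population, it is usually easier to record when each individual was reached than who was responsible. Such a record is a *trace*. Abrahao, Chierichetti, Kleinberg and Panconesi [1] asked how many traces are needed to recover the underlying network, and called this number the *trace complexity*.

For $n$ nodes and maximum degree $\Delta$, they showed that $O(n\Delta\log n)$ traces with uniform sources always suffice, and that this is nearly tight in the worst case. They also found two easier classes. Trees need $O(\log n)$ traces. Connected graphs of bounded degree need $O(\Delta^9\log^2\Delta\log n)$ traces, using an algorithm whose running time is exponential in $\Delta$.

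Social and information networks belong to neither class, since they have both cycles and hubs. The authors of [1] therefore asked whether realistic networks can be reconstructed perfectly, and what can be guaranteed if some errors are tolerated. Behind both questions is a more basic one: which property of a graph makes it easy or hard to infer?

**Overview of results.** Let $N_k(u,v)$ be the number of simple paths with $k$ edges between $u$ and $v$. Define the *path growth* of $G$ as
$$\rho(G)=\max_{u\ne v,\ k\ge1}N_k(u,v)^{1/k}.$$
Our main results are the following.

1. One polynomial-time algorithm reconstructs every connected graph from $O(\rho^2\log n)$ complete traces, for any distribution of sources (Theorem 5.5). It is not told $\rho$ or $\Delta$.
2. Every graph has a pair of nodes whose adjacency takes $\Omega(\rho/\log^3n)$ traces to decide, even when all other pairs are known (Theorem 5.6). In the worst case, reconstruction takes $\Omega(\rho^2\log n)$ traces (Theorem 5.7).

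So a family of networks can be inferred from polylogarithmically many traces exactly when its path growth is polylogarithmic, and in that case it can be inferred efficiently.

Trees have $\rho=1$, and always $\rho\le\Delta$. The two easy cases of [1] are thus instances of one theorem, and the second now takes $O(\Delta^2\log n)$ traces and polynomial time. The main gain, however, is for networks with hubs (Theorem 6.2).

| Network | Bound from [1] | This paper |
|---|---|---|
| Power law, $\gamma>3$ | $\tilde O(n^{\gamma/(\gamma-1)})$ | $O(\log n)$ |
| Barabási–Albert | $\tilde O(n^{3/2})$ | $O(\log^3n)$ |
| Power law, $2<\gamma<3$ | $\tilde O(n^{\gamma/(\gamma-1)})$ | $\tilde\Theta(n^{3-\gamma})$ |

Even in the last regime, $O(\log n)$ traces give any fixed precision and recall below $1$. This holds for every connected graph in which few edges touch nodes of large degree (Theorem 6.3). Finally, when epidemics can die out, the only new obstacle is a node that is rarely infected (Theorem 7.1).

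**The information in a timestamp.** The infection rate of a node $v$ is the number of its infected neighbors. Inferring those neighbors is therefore a linear regression. The difficulty is that the regressors, which record who is infected at each moment, are strongly correlated.

To separate them, we forecast the epidemic a short time ahead. The infection of $u$ changes the forecast for $u$ by nearly $1$. It may also change the forecasts for very many other nodes $w$, especially if $u$ is a hub. But for fixed $w$ these side effects telescope over $u$. Their sum is essentially the probability that $w$ is exposed a second time shortly after the first. We prove that the second exposure typically comes at least order $1/\rho$ later, whatever the degrees and the size of the graph.

Section 2 reviews earlier work and Section 3 fixes the model. Section 4 studies the second exposure. Section 5 gives the algorithm and the lower bounds, which Section 6 applies to networks with hubs. Section 7 treats partial traces, and Section 8 lists open problems. Deferred proofs are in the appendices.

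## 2 Related Work

The model is due to Gomez-Rodriguez, Leskovec and Krause [12]. The closest work to ours is [1], from which we also borrow the device of deleting a node to compute the law of its infection time. Netrapalli and Sanghavi [16] obtained sample bounds for discrete-time cascades under correlation decay.

Later work used sparse regression. Daneshmand et al. [9] showed that $\ell_1$-regularized likelihood maximization succeeds with $O(\Delta^3\log n)$ traces if the population Hessian satisfies eigenvalue and incoherence conditions. They obtain $O(\Delta^2\log n)$ if the sample Hessian does. Pouget-Abadie and Horel [18] need $O(\Delta\log n)$ measurements per node in discrete-time models, under a restricted eigenvalue condition. These conditions are assumed, and the hidden constants depend on them. Our analysis proves a condition of this kind for every graph.

Park and Honorio [17] gave worst-case lower bounds of order $\Delta\log n$, and Hoffmann and Caramanis [13] studied noisy timestamps. Scale-free networks have been reconstructed experimentally [1, 6]. Mossel and Sridhar [14] locate hubs without recovering edges, and Dreveton, Mürmann and Thiran [10] recover a planted dense subgraph from one cascade.

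Several of our tools have precedents. Our linear program is a Dantzig selector [7] for an additive hazard model (see [11]), and the inequality behind it is a compatibility condition in the sense of [21]. Aldous [2] combined martingale jumps with monotonicity to bound variances of passage times from above; we use the same ingredients for a lower bound. Lemma 4.1 is an isolation lemma in the spirit of [15], with no dependence on the number of edges. Its log-concavity step follows an argument of Bobkov and Nazarov [5].

## 3 Cascade Model

Let $G=(V,E)$ be a connected simple graph with $n\ge3$ nodes and $m$ edges. Let $A\in\{0,1\}^{\binom V2}$ be the indicator vector of $E$.

To generate a trace, choose a source and give the edges independent $\mathrm{Exp}(1)$ lengths $y_e$. The trace lists the distance $T_v$ from the source to each node $v$. This is the model of [1] with transmission probability $p=1$ and the known rate scaled to $1$. Section 7 allows $p<1$.

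We observe $\ell$ independent traces. Their sources follow an arbitrary distribution, which is unknown to the algorithm and may be concentrated on one node.

Write $I_t=\{u:T_u\le t\}$, which is empty for $t<0$, and $I_v^-=\{u:T_u<T_v\}$. For $t\ge 0$, $I_t$ is a Markov chain in which a node joins at a rate equal to its number of infected neighbors.

To express the difficulty of an individual graph, let $\tau(G)$ be the least $\ell$ with the following property. For every pair $e$, some test distinguishes $G$ from $G$ with $e$ toggled, using $\ell$ traces and succeeding with probability at least $2/3$ under both graphs. The test may know $G$, $e$ and the source distribution. Any algorithm that is reliable on $G$ and on the graphs one edit away needs at least $\tau(G)$ traces.

## 4 The Second Exposure

Fix a source $a$ and a node $w\ne a$. Let $P_1$ be the shortest path from $a$ to $w$. Let $P_2$ be the shortest simple path from $a$ to $w$ with a different last edge. The *gap* at $w$ is $\Gamma=y(P_2)-y(P_1)$, or $\infty$ if there is no such path.

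We use two classical facts. Prékopa's theorem [19] says that marginals of log-concave functions are log-concave. Harris's inequality says that an increasing and a decreasing event in independent variables are negatively correlated.

**Lemma 4.1.** *For every $\varepsilon>0$ there is $c>0$ such that $\Pr[\Gamma<c/\rho]\le\varepsilon$ for all $G$, $a$ and $w$. This holds for independent exponential lengths with any rates in $(0,1]$.*

*Proof.* Assume $\varepsilon<1$ and put
$$h=c/\rho,\qquad \beta=\varepsilon/3,\qquad \theta=\beta/h,\qquad z=\frac{2\ln(4/\beta)}{\theta}.$$

Without their last edges, $P_1$ and $P_2$ are shortest paths from $a$ in $G-w$. Almost surely they therefore agree up to some node and are then disjoint until $w$. Let $Q_1,Q_2$ be these final segments, with $j_1,j_2$ edges. Call the outcome *slow* if $y(Q_1)\ge j_1z$, and *fast* otherwise.

*Slow outcomes.* Condition on $P_1=P$ and on all lengths off $P$. Number the edges of $P$ backwards from $w$, call their lengths $y_1,y_2,\dots$, and let $Y_j=y_1+\dots+y_j$.

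The set $\mathcal K$ of vectors $y\ge0$ for which $P$ is shortest is convex and closed under decreasing coordinates. Hence the conditional law $\nu$ of $y$ has a bounded log-concave density that is nonincreasing in each coordinate.

Let $c_j$ be the distance to $w$ from the $j$th node before $w$ on $P$, using no edge of $P$. The conditioning fixes $c_j$, and $Y_j\le c_j$ on $\mathcal K$. Define the decreasing sequence of sets
$$U_k=\{y\in\mathcal K:\ Y_j>c_j-h\text{ for some }j\ge k\}.$$
If $\Gamma<h$, then $y\in U_{j_1}$. Let $k$ be the largest index with $\nu(U_k)\ge\beta$, or $0$ if there is none. Outcomes with $\Gamma<h$ and $j_1>k$ lie in $U_{k+1}$, so they have probability less than $\beta$.

For $i\le k$, subtracting $h$ from $y_i$ maps $\mathcal K\cap\{y_i\ge h\}$ into $\mathcal K\setminus U_k$ without decreasing the density. So $\nu(y_i<h)\ge\beta$. The marginal density $f_i$ of $y_i$ is nonincreasing, and therefore $f_i(0^+)\ge\theta$.

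By Prékopa's theorem, $W(\alpha)=\nu(y_i\ge\alpha_i\text{ for all }i\le k)$ is log-concave on $\mathbb R_+^k$. Since the density is bounded, inclusion–exclusion gives $W(t\alpha)=1-t\sum_i\alpha_if_i(0^+)+o(t)$. Consequently
$$\ln W(\alpha)\le\lim_{t\downarrow0}\frac{\ln W(t\alpha)}{t}\le-\theta\sum_i\alpha_i .$$

Now write $e^{\theta y_i/2}=1+\int_0^\infty\frac\theta2e^{\theta\alpha/2}\mathbf 1\{y_i\ge\alpha\}\,d\alpha$ and expand the product over $i\le j$. The bound on $W$ gives $\mathbb E_\nu e^{\theta Y_j/2}\le2^j$ for $j\le k$. By Markov's inequality, $\nu(Y_j\ge jz)\le(\beta/2)^j$, and these terms sum to at most $\beta$. Altogether, slow outcomes with $\Gamma<h$ have probability at most $2\beta$.

*Fast outcomes.* Consider pairs $(P,Q)$ of the following kind. $P$ is a simple path from $a$ to $w$. For some $J\ge1$, $Q$ is a simple path with $J$ edges, edge-disjoint from $P$, that goes to $w$ from one of the $J$ nodes preceding $w$ on $P$. Given $P$ and $J$, there are at most $J\rho^J$ choices of $Q$.

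Let $\mathcal E(P,Q)$ be the event that $P_1=P$ and $y(Q)\le J(z+h)$. The first condition is increasing in the lengths on $Q$ and the second is decreasing. Also $\Pr[y(Q)\le t]\le t^J/J!$. Harris's inequality gives
$$\sum_{P,Q}\Pr[\mathcal E(P,Q)]\le\Sigma:=\sum_{J\ge1}J\,\big(e\rho(z+h)\big)^J .$$

Suppose that the outcome is fast and $\Gamma<h$. If $j_2\ge j_1$, then $\mathcal E(P_1,Q_2)$ occurs.

If $j_1>j_2$, add $h$ to the length of the last edge of $Q_1$. Then $P_2$ becomes the shortest path, and the new outcome lies in $\mathcal E(P_2,Q_1)$. For each fixed value of $(P_2,Q_1)$, this map is a translation that multiplies the density by at least $e^{-h}$.

We conclude that $\Pr[\Gamma<h]\le2\beta+(1+e^h)\Sigma$. We have $h\le c$, and $\rho(z+h)$ equals $c$ times a function of $\beta$. For small enough $c$, the last term is at most $\beta$. ∎

We will use the lemma as a statement about forecasts. Let $\mathrm{Ball}_s(I)$ be the set of nodes within distance $s$ of $I$ under freshly drawn lengths. Let $H^s_w(I)$ be the probability that it contains $w$, and $H^s_{wv}(I)$ the probability that it contains $w$ or $v$. Both are nondecreasing in $I$ and $s$, and vanish at $I=\emptyset$. For a given $h>0$, put
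$$g_w=H_w^h(I_w^-).$$

**Corollary 4.2.** *For every $\varepsilon>0$ there is $c\in(0,\varepsilon)$ such that, with $h=c/\rho$, we have $\mathbb E g_w\le\varepsilon$ for every source and every $w$.*

*Proof.* If $w$ is the source, then $g_w=0$. Otherwise, condition on the history up to $T_w$, including the edge $e$ that infects $w$. The residual lengths of the other edges leaving $I_w^-$, and the lengths of the edges not touching $I_w^-$, are fresh exponentials.

If these lengths give a path from $I_w^-$ to $w$ that avoids $e$ and is shorter than $h$, then $\Gamma<h$. A fresh length for $e$ is at most $h$ with probability at most $h$. Hence $\mathbb Eg_w\le h+\Pr[\Gamma<h]$, and Lemma 4.1 applies. ∎

## 5 Reconstructing General Graphs

### 5.1 The Project-and-Round Algorithm

Let $\hat{\mathbb E}$ denote the average over the $\ell$ traces. Put $\pi_{uv}=\Pr[T_u<T_v]$, and let $\hat\pi_{uv}$ be its empirical value. Define
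$$V_v=\{u\ne v:\hat\pi_{uv}\ge\hat\pi_{vu}\},\qquad \xi=7\sqrt{\frac{\ln n}{\ell}},\qquad K=\frac{10^{-5}}{\xi}.$$
For a fractional graph $B\in[0,1]^{\binom V2}$ and nodes $w\ne v$, define the residual
$$\Xi_{wv}(B)=\mathbf 1\{T_w<T_v\}-\sum_{u\ne v}B_{uv}\big(T_v-\max(T_u,T_w)\big)^+ .$$
It compares the infection of $v$ after time $T_w$ with the exposure that $B$ predicts. We use two families of linear constraints:
$$|\hat{\mathbb E}\,\Xi_{wv}(B)|\le\xi\quad\text{for all }w\ne v,\tag{1}$$
$$\sum_{u\in V_v}B_{uv}\le K\quad\text{for all }v.\tag{2}$$
Constraint (2) counts only the neighbors that usually precede $v$, so it does not exclude hubs.

> **Algorithm 1 (Project-and-Round).**
>
> 1. Set $Z=0$.
> 2. Repeat $\lceil2\log_2n\rceil$ times:
>    - Find $B\in[0,1]^{\binom V2}$ minimizing $\|B-Z\|_1$ subject to (1) and (2).
>    - Set $Z_e=\mathbf 1\{B_e\ge1/2\}$ for every pair $e$.
> 3. Output the graph with indicator vector $Z$.

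The coefficients take $O(n^3\ell)$ operations to compute. Each round solves a linear program with $O(n^2)$ variables and constraints.

### 5.2 Analysis of the Algorithm

We will show that every round halves the number of wrong pairs. Fix a time scale $h>0$, which appears only in the analysis. Write $\phi_{uv}(t)=\mathbf 1\{T_u\le t<T_v\}$ and $\nabla\phi(t)=\phi(t)-\phi(t-h)$. Integrals without limits are over $\mathbb R$.

**Lemma 5.1.** *If $\xi\le1/6$, then with probability at least $1-4n^{-3}$ all of the following hold.*

1. *$A$ satisfies (1).*
2. *$\pi_{uv}\ge1/3$ whenever $u\in V_v$.*
3. *$\big|(\hat{\mathbb E}-\mathbb E)\int\nabla\phi_{uv}\nabla\phi_{wv}\big|\le h\xi$ for all $v$ and all $u,w\ne v$.*

*Proof.* If $v$ is the source, then $\Xi_{wv}(A)=0$. Otherwise, condition on the infection times $T_u^\circ$ in $G-v$. These agree with the true times until $v$ is infected, and
$$\Pr[T_v>t]=e^{-\Lambda(t)},\qquad \Lambda(t)=\sum_uA_{uv}(t-T_u^\circ)^+ .$$
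On the event $T_w<T_v$, the sum in $\Xi_{wv}(A)$ equals $\Lambda(T_v)-\Lambda(T_w^\circ)$. By memorylessness this is conditionally $\mathrm{Exp}(1)$.

Thus $\Xi_{wv}(A)$ is a mixture of $0$ and $1-\mathrm{Exp}(1)$. Its moment generating function at $z$ is at most $e^{z^2}$ for $|z|\le1/2$. So each constraint in (1) fails with probability at most $2e^{-\ell\xi^2/4}$.

For the other two claims, apply Hoeffding's inequality to $\hat\pi_{uv}$, with deviation $\xi$, and to the integrals, which lie in $[-2h,2h]$. In total there are at most $2n^3$ bad events, each of probability at most $2e^{-\ell\xi^2/8}\le2n^{-6}$. ∎

Next we show that an error in the neighborhood of $v$ is visible in the traces. Fix $v$ and $x\in\mathbb R^{V\setminus\{v\}}$, and let
$$F(t)=\sum_wx_w\phi_{wv}(t),\qquad f_s(I)=\sum_wx_w\big(H^s_{wv}(I)-H^s_v(I)\big).$$
For $t\ge0$, $f_s(I_t)$ is the conditional expectation of $F(t+s)$ given the history up to time $t$.

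For a set function $H$, write $\partial_uH=H(I_u^-\cup\{u\})-H(I_u^-)$. The *response* to $u$ is $R_u(s)=\partial_uf_s$, the change in the forecast when $u$ is infected.

**Lemma 5.2.** $\displaystyle \mathbb E\int(\nabla F)^2\ \ge\ \int_0^h\mathbb E\sum_uR_u(s)^2\,ds.$

*Proof.* Fix $t\ge0$. The process $M_r=f_{t-r}(I_r)$, for $0\le r\le t$, is a bounded martingale ending at $F(t)$. Its jump at time $T_u$ is $R_u(t-T_u)$. For $t\ge h$, since conditional expectation minimizes mean squared error,
$$\mathbb E\big(F(t)-F(t-h)\big)^2\ge\mathbb E(M_t-M_{t-h})^2\ge\mathbb E\sum_{u:\ t-h<T_u\le t}R_u(t-T_u)^2 .$$
For $t<h$, the left side equals $\mathbb EM_0^2+\mathbb E(M_t-M_0)^2$, and $M_0$ is the response to the source. So the same lower bound holds. Integrate over $t$. ∎

**Lemma 5.3.** *For $s\le h$, every trace satisfies*
$$\sum_{u:\,T_u<T_v}|R_u(s)-x_u|\le\sum_w|x_w|\,(2g_w+3g_v).$$

*Proof.* By the triangle inequality, the left side is at most
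$$\sum_w|x_w|\sum_{u:\,T_u<T_v}\Big(\big|\partial_uH^s_{wv}-\mathbf 1\{u=w\}\big|+\partial_uH^s_v\Big).$$
The increments of $H_v^s$ are nonnegative and telescope to at most $g_v$.

Let $b$ be the value of $H^s_{wv}$ just before the first of $w,v$ is infected. By monotonicity and a union bound, $b\le g_w+g_v$. The earlier increments of $H^s_{wv}$ sum to $b$. If $v$ comes first, there are no further terms. If $w$ comes first, its increment is $1-b$ and all later increments vanish. In both cases the inner sum is at most $2b+g_v$. ∎

Call a set $U\subseteq V\setminus\{v\}$ *resolved at $v$* if, for all $x$ and all $s\le h$,
$$\mathbb E\sum_{u\in U}\mathbf 1\{T_u<T_v\}\,|R_u(s)-x_u|\le\frac{\|x\|_1}{100}.$$
For a set $S$ of pairs, put $S_v=\{u\in V_v:\{u,v\}\in S\}$. A set used as a subscript on a vector denotes restriction to that set.

**Lemma 5.4.** *Assume the event of Lemma 5.1. Let $S$ be a set of pairs such that every $S_v$ is resolved at $v$ and has at most $3K$ elements. If $B$ satisfies (1) and $X=B-A$, then*
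$$\|X_S\|_1\le\frac{\|X\|_1}{8}+\frac{4|S|}{Kh}.$$

*Proof.* Fix $v$ and set $x_u=X_{uv}$. We claim that
$$\|x_{S_v}\|_1\le\frac{\|x\|_1}{16}+\frac{2|S_v|}{Kh}.\tag{3}$$
Each pair of $S$ is represented in $S_v$ for one or both of its endpoints $v$. So summing (3) over $v$ proves the lemma.

To prove (3), assume $\|x_{S_v}\|_1>\|x\|_1/16$. Below, $\mathbb E$ refers to a fresh trace, with $x$ and $S_v$ held fixed. For $s\le h$,
$$\mathbb E\sum_{u\in S_v}\mathbf 1\{T_u<T_v\}|R_u(s)|\ge\frac{\|x_{S_v}\|_1}{3}-\frac{\|x\|_1}{100}\ge\frac{\|x\|_1}{100}.\tag{4}$$
Cauchy–Schwarz and Lemma 5.2 give $\mathbb E\int(\nabla F)^2\ge10^{-4}h\|x\|_1^2/|S_v|$.

Passing to the empirical average loses at most $h\xi\|x\|_1^2$, and $\xi\le3\cdot10^{-5}/|S_v|$. Therefore
$$\hat{\mathbb E}\int(\nabla F)^2\ge7\cdot10^{-5}\,\frac{h\|x\|_1^2}{|S_v|}.$$
On the other hand, $A$ and $B$ both satisfy (1), so
$$\hat{\mathbb E}\int(\nabla F)^2\le4\,\hat{\mathbb E}\int F^2=4\sum_wx_w\,\hat{\mathbb E}\big[\Xi_{wv}(A)-\Xi_{wv}(B)\big]\le8\xi\|x\|_1 .$$
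Together these give $\|x\|_1\le8|S_v|/(7Kh)$, which implies (3). ∎

**Theorem 5.5.** *There is an absolute constant $C$ such that, for every connected graph $G$ and every source distribution, Algorithm 1 returns $G$ with probability at least $1-4n^{-3}$ whenever $\ell\ge C\rho(G)^2\ln n$.*

*Proof.* Take $h=c/\rho$ from Corollary 4.2 with $\varepsilon=1/500$. By Lemma 5.3, every set is resolved at every node. Choose $C$ so that $Kh\ge44$, and assume the event of Lemma 5.1.

We first check that $A$ satisfies (2). Suppose $v$ has $d\ge1$ neighbors $u$ with $\pi_{uv}\ge1/3$. Let $\kappa$ count those that are infected before $v$. By concavity,
$$g_v\ge1-e^{-h\kappa}\ge\frac\kappa d\,(1-e^{-hd}).$$
Taking expectations gives $1-e^{-hd}\le3/500$. Hence $d\le1/h\le K$, and $A$ is feasible.

Now consider any round, and let $S$ be the set of pairs on which $Z$ and $A$ differ. In $V_v$, the node $v$ has at most $K$ true neighbors. It has at most $2K$ neighbors according to $Z$, because $Z$ is zero or is the rounding of a vector satisfying (2). So $|S_v|\le3K$.

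Let $B$ be the minimizer and $X=B-A$. Since $A$ is feasible,
$$|S|-\|X_S\|_1+\|X_{S^c}\|_1=\|B-Z\|_1\le\|A-Z\|_1=|S|.$$
Hence $\|X\|_1\le2\|X_S\|_1$. Lemma 5.4 gives $\|X\|_1\le\|X\|_1/4+2|S|/11$, so $\|X\|_1\le|S|/4$.

A pair that is wrong after rounding has $|X_e|\ge1/2$. There are therefore at most $|S|/2$ such pairs. The algorithm starts with fewer than $n^2$ errors, so it ends with none. ∎

### 5.3 Lower Bounds

Large path growth makes every graph hard. It forces some two nodes to infect each other so quickly that an edge between them would rarely be used.

**Theorem 5.6.** *For every $G$ and every source distribution, $\tau(G)\ge\rho(G)/(96L^3)$, where $L=\lceil\log_2n\rceil$.*

*Proof.* Let $\rho_0$ be the maximum of $N_k(u,v)^{1/k}$ over $u\ne v$ and $k\le L$. A longer path, with $k'$ edges, can be cut at no more than $k'/L$ nodes into pieces of at most $L$ edges. So $N_{k'}\le n^{k'/L}\rho_0^{k'}\le(2\rho_0)^{k'}$, and $\rho\le2\rho_0$.

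Fix $u,v,k$ attaining $\rho_0$, and put $r=4k^2/\rho_0$. If $r>1$ the theorem is trivial, so assume $r\le1$. Then $k\ge2$, and none of the $\rho_0^k$ paths uses the pair $\{u,v\}$ as an edge.

A given set of $j$ edges lies in at most $(2k)^j\rho_0^{k-j}$ of these paths. Indeed, once the positions and orientations of those edges are chosen, each remaining segment has prescribed endpoints and length.

Keep each edge independently with probability $r$, and let $N$ count the surviving paths. For two independent uniform choices $P,P'$ among the $\rho_0^k$ paths,
$$\frac{\mathbb EN^2}{(\mathbb EN)^2}=\mathbb E\,r^{-|E(P)\cap E(P')|}\le\sum_j\binom kj\Big(\frac{2k}{r\rho_0}\Big)^j\le e^{1/2}.$$
So some path survives with probability more than $1/2$.

Let $d$ be the distance between $u$ and $v$ under the lengths $y$, without the edge $\{u,v\}$. For an integer $j$ with $2jkr<1$, each edge has length at most $2jr$ with probability at least $jr$. The set of such edges dominates the union of $j$ independent samples of density $r$. Hence $\Pr[d>2jkr]\le2^{-j}$, and
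$$\mathbb E\min(1,d)\le4kr\le32L^3/\rho .$$

Use the same source and lengths in the graphs with and without $\{u,v\}$. The traces coincide unless $y_{uv}<d$, which has probability at most $\mathbb E\min(1,d)$. A successful test requires total variation distance at least $1/3$ between the two laws of $\ell$ traces. The bound follows. ∎

The next theorem, proved in Appendix A, shows that neither the square nor the logarithm in Theorem 5.5 can be removed.

**Theorem 5.7.** *Fix $\varepsilon>0$ and let $18\le r\le n^{1/2-\varepsilon}$. For any choice of sources, reconstructing every connected graph with $\rho\le r$, with success probability $2/3$, requires $\Omega_\varepsilon(r^2\log n)$ traces.*

Combining Theorems 5.5 and 5.6 gives a statement that does not mention $\rho$.

**Corollary 5.8.** *Algorithm 1 reconstructs every connected graph $G$ from $O(\tau(G)^2\log^7n)$ traces.*

Thus, up to logarithmic factors, learning a whole network efficiently costs at most the square of what it costs to decide its hardest pair with everything else known.

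## 6 Networks with Hubs

### 6.1 Reconstructing Scale-Free Networks

We consider two standard models. In the *power-law random graph* of Chung and Lu [8], with exponent $\gamma>2$ and a constant $c_0>0$, the pairs $i,j\in\{1,\dots,n\}$ are joined independently with probabilities
$$\Pi_{ij}=\min\Big\{1,\ \Big(\frac{c_0\,n^{3-\gamma}}{ij}\Big)^{1/(\gamma-1)}\Big\}.$$
Node $i$ has expected degree of order $(n/i)^{1/(\gamma-1)}$. The task is to reconstruct the component of node $1$, with sources uniform in that component.

In the *Barabási–Albert graph* [3], each new node sends a fixed number $d\ge2$ of edges to earlier nodes, chosen with probability proportional to degree. We use the sequential version of [4] and merge parallel edges.

In both models the maximum degree is a power of $n$. Path growth, however, is controlled by the spectral norm of the matrix of edge probabilities, which can be far smaller.

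**Lemma 6.1.** *Let $\Pi$ be a symmetric nonnegative matrix. Let $G$ be a random graph with $\Pr[S\subseteq E]\le\prod_{e\in S}\Pi_e$ for every set $S$ of pairs.*

1. *With probability at least $1-1/n$, $\rho(G)\le2\|\Pi\|+O(\log n)$.*
2. *Suppose that all entries of $\Pi^k$ are at most $n^{-\delta}\mu^k$ for every $k\ge1$, where $\delta>0$ and $\mu\ge1$ are constants. Then $\rho(G)=O(1)$ with probability $1-o(1)$.*

**Theorem 6.2.** *In the following statements, probabilities are over both the graph and the traces.*

1. *For $\gamma>3$, Algorithm 1 succeeds with probability $1-o(1)$ from $O(\log n)$ traces.*
2. *For $2<\gamma\le3$, it does so from $O(n^{3-\gamma}\log^3n)$ traces.*
3. *For $2<\gamma<3$, every algorithm given $o(n^{3-\gamma}/\log n)$ traces fails with probability at least $1/9-o(1)$, even if it knows $\Pi$.*
4. *For every fixed $\varepsilon>0$, Algorithm 1 reconstructs the Barabási–Albert graph with probability at least $1-\varepsilon-o(1)$ from $O_{d,\varepsilon}(\log^3n)$ traces.*

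Both proofs are in Appendix B.

### 6.2 Precision and Recall

For $\gamma<3$, the lower bound comes from a dense core that contains a vanishing fraction of the edges. We now show that such a core cannot spoil the rest of the reconstruction.

> **Algorithm 2.** Minimize $\|B\|_1$ over $B\in[0,1]^{\binom V2}$ subject to (1). Output $\hat E=\{e:B_e\ge1/2\}$.

Let $m_D$ be the number of edges that have an endpoint of degree greater than $D$.

**Theorem 6.3.** *There is an absolute constant $C$ such that the following holds for every connected graph, every source distribution, every $D\ge1$ and every $\varepsilon\in(0,1)$. If $\ell\ge CD^4\varepsilon^{-2}\ln n$, then with probability at least $1-4n^{-3}$,*
$$|\hat E\,\triangle\,E|\le\varepsilon m+6m_D .$$
*In particular, precision and recall are both at least $1-\varepsilon-6m_D/m$.*

*Proof.* Put $h=1/(400D^2)$ and choose $C$ so that $Kh\ge22/\varepsilon$. Assume the event of Lemma 5.1. Let $S$ consist of the edges whose endpoints both have degree at most $D$. Then $|S_v|\le D\le K$.

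To see that $S_v$ is resolved, take $u\in S_v$ with $T_u<T_v$. Grow $\mathrm{Ball}_s(I_u^-)$ and $\mathrm{Ball}_s(I_u^-\cup\{u\})$ using the same lengths. With probability at least $1-2Ds$, all edges at $u$ and $v$ are longer than $s$. The two balls then differ exactly in $u$, and neither contains $v$. Hence $|R_u(s)-x_u|\le4Ds\|x\|_1$. Summing over $S_v$ gives at most $\|x\|_1/100$.

Let $X=B-A$. From $\|B\|_1\le\|A\|_1$ and Lemma 5.4,
$$\|X\|_1\le2\|X_E\|_1\le2\|X_S\|_1+2m_D\le\frac{\|X\|_1}4+\frac{8m}{Kh}+2m_D .$$
Rounding leaves at most $2\|X\|_1\le\varepsilon m+6m_D$ errors. ∎

For example, suppose the degree tail satisfies $m_D=O(D^{2-\gamma}m)$ for some $\gamma>2$. Then $\mathrm{poly}(1/\varepsilon)\log n$ traces give precision and recall $1-\varepsilon$, however the edges are arranged.

Some dependence on $m_D$ is necessary. Take $K_{2,b}$ and attach $b$ leaves, each to a random one of the two hubs. The infection times of the hubs differ by $O(b^{-1/2})$ in expectation. With $o(\sqrt b)$ traces, a leaf that is never a source therefore cannot be assigned to its hub with probability above $1/2+o(1)$.

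## 7 Partial Traces

Suppose now that, in each trace, every edge independently draws a rate $r_e\in[0,1]$ from a known distribution with mean $p>0$. Its length is then exponential with rate $r_e$, and infinite if $r_e=0$.

Rates in $\{0,1\}$ give the full model of [1], with transmission probability $p$. Other choices give heavy-tailed incubation times. For instance, uniform rates give $\Pr[y_e>t]\sim1/t$.

Let $q_v=\Pr[T_v<\infty]$ and $q=\min_vq_v$.

**Theorem 7.1.** *For every connected graph and every source distribution, a variant of Algorithm 1 reconstructs $G$ with probability $1-O(n^{-3})$ from $O_p(\rho^2q^{-1}\log n)$ traces. It is not told $\rho$ or $q$. Conversely,*
$$\tau(G)=\Omega\Big(\frac{p\,\rho}{\log^3n}+\frac1q\Big).$$

For fixed $p$, polylogarithmically many traces therefore suffice exactly when both $\rho$ and $1/q$ are polylogarithmic. The variant solves linear programs of the same size as before. It is described and analyzed in Appendix C.

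## 8 Conclusion

The difficulty of inferring a network is governed by the number of parallel routes between its nodes, and high degrees matter only insofar as they create such routes. Path growth determines the trace complexity of every connected graph up to a square and logarithmic factors. In particular, preferential attachment networks can be reconstructed perfectly from very few traces.

Several questions remain open.

- Is there a simple formula for the trace complexity of each graph, up to logarithmic factors? Our bounds leave the range between $\rho$ and $\rho^2$.
- What is the best dependence on $D$ and $\varepsilon$ in Theorem 6.3?
- Does the characterization survive unknown edge-dependent rates, or noisy timestamps?

Our constants are large and have not been optimized, and we have not tested the algorithms experimentally.

## Appendix A. Proofs missing from Section 5.3

For two nodes $u,v$, consider the period during which exactly one of them is infected. Let $\lambda(t)$ be the number of infected neighbors of the other one, and define
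$$\mathcal J_G(u,v)=\mathbb E\int_{\min(T_u,T_v)}^{\max(T_u,T_v)}\frac{dt}{1+\lambda(t)} .$$

**Lemma A.1.** *The following hold for any source.*

1. *If $\{u,v\}\notin E$, the laws of one trace satisfy $\mathrm{KL}(G\,\|\,G+uv)\le\mathcal J_G(u,v)$.*
2. *Let $U,W$ be disjoint sets with $2\le|U|\le|W|=b$, such that all pairs between them are edges. The average of $\mathcal J_G$ over pairs in $U$ is $O\big(\log b/(|U|b)\big)$.*

*Proof.* The two Markov chains differ only during this period, when one rate is $\lambda$ in $G$ and $\lambda+1$ in $G+uv$. The relative entropy of jump processes is then the expected integral of $1-\lambda\ln(1+1/\lambda)$, read as $1$ at $\lambda=0$. This integrand is at most $1/(1+\lambda)$.

For part 2, let $i$ and $j$ count the infected nodes of $W$ and $U$. The integrands of all pairs sum to at most $j|U|/(1+i)$. While $i\le b/2$, the count $i$ increases at rate at least $jb/2$. So $\mathbb E\int j\,dt\le2/b$ over the time spent at any one such value of $i$. These values contribute $O(|U|\log b/b)$ in total.

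Once $i>b/2$, each uninfected node of $U$ has rate at least $b/2$. Each pair therefore contributes at most a further $4/b^2$. Dividing by $\binom{|U|}2$ gives the claim. ∎

*Proof of Theorem 5.7.* Let $b=\lfloor r^2/81\rfloor$ and $M=\lfloor(n-1)/(b+2)\rfloor$. For large $n$ we have $M\ge n^\varepsilon$.

A *gadget* is a copy of $K_{3,b}$, with hubs $z,u,v$ and $b$ middle nodes. Take $M$ gadgets that share $z$ and are otherwise disjoint. Attach leftover nodes to $z$ as leaves. In each gadget, add the edge $\{u,v\}$ independently with probability $1/2$.

A simple path with given endpoints stays in the at most two gadgets determined by those endpoints. Each interior node is one of five hubs or one of $2b$ middle nodes, and no two middle nodes are consecutive. Thus $N_k\le6^k(2b)^{k/2}$ and $\rho\le9\sqrt b\le r$.

Consider a gadget without $\{u,v\}$ that the epidemic enters at $z$. Let *stage $i$* be the period when exactly one of $u,v$ and exactly $i$ middle nodes are infected. It ends at rate at least $(b-i)+i=b$.

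While neither $u$ nor $v$ is infected and $i'$ middle nodes are, the next infection in the gadget is $u$ or $v$ with probability at most $2i'/b$. So stage $i$ occurs with probability at most $i(i+1)/b$, and contributes at most $i/b^2$ to $\mathcal J$. The stages with $i\le\sqrt b$ contribute at most $1/b$ in total.

The later stages together last at most $1/\sqrt b$ in expectation, with integrand at most $1/\sqrt b$. Hence $\mathcal J\le2/b$. If the source is instead a node of the gadget other than $z$, Lemma A.1 gives $\mathcal J=O(\log b/b)$.

Condition on the sources. For each trace and each gadget, reveal the distances within the gadget from the node where the epidemic enters it. Reveal the lengths of the leaf edges too. These data determine the traces and are independent across gadgets. The optimal success probability is thus the product of the optimal success probabilities for the individual gadgets.

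At least half of the gadgets contain at most $2\ell/M$ sources other than $z$. For large $n$, the data of each such gadget have relative entropy at most $3\ell/b$ between the two hypotheses.

By the Bretagnolle–Huber inequality [20], a test between two equally likely hypotheses errs with probability at least $\frac14e^{-\mathrm{KL}}$. If $\ell\le(b/6)\ln M$, reconstruction therefore succeeds with probability at most $(1-\frac14M^{-1/2})^{M/2}=o(1)$. ∎

## Appendix B. Proofs missing from Section 6.1

*Proof of Lemma 6.1.* For part 1, let $j=\lceil4\log_2n\rceil$. Expand $\mathbb EN_k(u,v)^j$ as a sum over $j$-tuples of paths. Charge $\Pi_e$ to the first use of an edge $e$, and $1$ to later uses.

Given the earlier paths, let $A'$ be the adjacency matrix of their union, so that $\|A'\|\le2j$. The total charge over all choices of the next path is at most $((\Pi+A')^k)_{uv}$. Hence
$$\mathbb EN_k(u,v)^j\le(\|\Pi\|+2j)^{jk}.$$
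By Markov's inequality, $N_k(u,v)^{1/k}>2\|\Pi\|+4j$ with probability at most $2^{-j}\le n^{-4}$. Take a union bound over $u,v,k$.

For part 2, put $k_0=\lfloor\delta\ln n/(2\ln2\mu)\rfloor$. By Markov's inequality, with probability at least $1-1/n$ we have $N_k(u,v)\le n^4\mu^k$ for all $u,v,k$. This bounds $N_k^{1/k}$ by a constant for $k>k_0$.

Now consider the union of all simple $u$–$v$ paths with at most $k_0$ edges. It can be built from the two nodes $u,v$ by successively adding *ears*. An ear is a path of at most $k_0$ new edges, whose ends are already present and whose interior nodes are new.

The choice of $k_0$ gives $\sum_{k\le k_0}(\Pi^k)_{xy}\le n^{-\delta/2}$ for all $x,y$. Let $j=\lceil9/\delta\rceil$. For large $n$, the expected number of sequences of $j$ ears is at most
$$\big((2+jk_0)^2n^{-\delta/2}\big)^j\le n^{-3}.$$
So with probability $1-o(1)$, every such union has fewer than $j$ ears, and its cycle space has dimension less than $j$. Two $u$–$v$ paths differ by an element of this space. Therefore $N_k(u,v)\le2^j$ for $k\le k_0$. ∎

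*Proof of Theorem 6.2.* Put $\alpha=1/(\gamma-1)$ and $Y=c_0n^{3-\gamma}$. Path growth does not increase on passing to a component, and the component of node $1$ has size tending to infinity in probability. By Theorem 5.5, the upper bounds reduce to bounds on $\rho$.

*Part 1.* Here $\alpha<1/2$, and $\Pi_{ij}\le w_iw_j$ with $w_i=Y^{\alpha/2}i^{-\alpha}$. We have $\|w\|_2=O(1)$ and $\max_iw_i^2=O(n^{2\alpha-1})$. Since $(\Pi^k)_{ij}\le w_iw_j\|w\|_2^{2k-2}$, part 2 of Lemma 6.1 gives $\rho=O(1)$.

*Part 2.* Here $\alpha\ge1/2$, so $\Pi_{ij}\le\sqrt{Y/(ij)}$ and $\|\Pi\|=O(\sqrt Y\log n)$. Apply part 1 of Lemma 6.1.

*Part 3.* Let $b=\lfloor\sqrt Y/3\rfloor$ and $W=\{1,\dots,b\}$. Let $U$ consist of $b$ nodes with indices between $2\sqrt Y$ and $3\sqrt Y$. All pairs between $U$ and $W$ are edges. Each pair inside $U$ is an edge with probability between $1/9$ and $1/2$.

By Lemma A.1 and averaging, some fixed pair $e$ in $U$ has $\mathbb E\mathcal J_G(e)=O(\log n/Y)$. This pair is absent with probability at least $1/2$, independently of all others. So $\mathbb E\mathcal J_{G-e}(e)=O(\log n/Y)$ as well.

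Reveal $G-e$. The node set of the component does not depend on $e$. If $\ell=o(Y/\log n)$, Pinsker's inequality shows that the two possible laws of the traces have expected total variation distance $o(1)$. Both possibilities have prior probability at least $1/9$, so every algorithm errs with probability at least $1/9-o(1)$.

*Part 4.* We use the following representation [4, Theorem 2.1]. Let $\zeta_1=1$, and let $\zeta_i\sim\mathrm{Beta}(d,(2i-3)d)$ be independent for $i\ge2$. Conditionally on $\zeta$, all attachments are independent. Each of the $d$ edges sent by node $k$ goes to $j<k$ with probability $\zeta_j\prod_{j<i<k}(1-\zeta_i)$.

Distinct edges require distinct attachments. So, given $\zeta$, the hypothesis of Lemma 6.1 holds with $\Pi_{jk}=d\,\zeta_j\prod_{j<i<k}(1-\zeta_i)$. The moments of the Beta distribution give
$$\mathbb E\zeta_j^2=O(j^{-2}),\qquad \mathbb E(1-\zeta_i)^2=1-\frac1{i-1}+O(i^{-2}).$$
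Hence $\mathbb E\Pi_{jk}^2=O(d^2/(jk))$, and $\mathbb E\|\Pi\|^2\le\sum_{j,k}\mathbb E\Pi_{jk}^2=O(d^2\log^2n)$. Markov's inequality and Lemma 6.1 give $\rho=O_{d,\varepsilon}(\log n)$ with probability at least $1-\varepsilon-1/n$. ∎

## Appendix C. Proofs missing from Section 7

*Proof of Theorem 7.1.*

*Lower bounds.* Deleting an edge at $v$ changes a trace only if $v$ is infected in that trace. Hence $\tau(G)\ge1/(3q)$. Also $pt/2\le\Pr[y_e\le t]\le t$ for $t\le1$. The proof of Theorem 5.6 therefore applies with the length threshold $2jr$ replaced by $2jr/p$.

*The algorithm.* Let $p\psi(t)=\mathbb E[re^{-rt}]/\mathbb E[e^{-rt}]$ be the hazard of an edge of age $t$. Its derivative is minus the variance of $r$ under the tilted law, and this variance is at most the tilted mean $p\psi(t)$. So $\psi(0)=1$ and $0\le-\psi'\le1$. We may therefore write $\psi(t)=\Pr[\chi>t]$, where $\chi\in(0,\infty]$ satisfies $\Pr[\chi\le s]\le s$.

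Redefine
$$\phi_{uv}(t)=\psi(t-T_u)\,\mathbf 1\{T_u\le t<T_v\},$$
$$\Xi_{wv}(B)=\psi(T_v-T_w)\,\mathbf 1\{T_w<T_v<\infty\}-p\sum_uB_{uv}\int\phi_{uv}\phi_{wv}.$$
The integrals are almost surely finite. Indeed, either the rate has an atom at $0$ and $\psi$ is integrable, or every node is infected.

Let $\hat q_v$ be the empirical value of $q_v$. Keep only the *candidate* pairs, those with $p/2\le\hat q_u/\hat q_v\le2/p$. All variables, constraints and sets $V_v$ are restricted to candidates. For a large constant $C_p$, set
$$\xi=C_p\sqrt{\frac{\ln n}{\ell\min_v\hat q_v}},\qquad K=\frac{10^{-6}p}{\xi}.$$
Run Algorithm 1 with tolerance $\xi\hat q_v$ in (1). For the analysis, take $h$ from Corollary 4.2 with $\varepsilon=p/1600$.

*Concentration.* The statements in this step hold together with probability $1-O(n^{-3})$. By Chernoff bounds, $0.9q_v\le\hat q_v\le1.1q_v$ for all $v$, and $\hat\pi_{uv}<0.45q_v$ whenever $\pi_{uv}<q_v/3$.

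For an edge $\{u,v\}$, Harris's inequality gives $q_v\ge pq_u$. So all edges are candidates, and all candidates satisfy $q_u\le3q_v/p$. If $u\in V_v$, then $\hat\pi_{uv}\ge\hat q_v/2$, and hence $\pi_{uv}\ge q_v/3$.

Given the infection times in $G-v$, the time $T_v$ has hazard $\lambda(t)=p\sum_{u:T^\circ_u\le t}A_{uv}\psi(t-T_u^\circ)$. For every bounded function $g$ we have $\mathbb E[g(T_v);T_v<\infty]=\mathbb E\int_0^{T_v}g\lambda$. It follows that $\mathbb E\,\Xi_{wv}(A)=0$.

On the event $T_w<T_v$, the hazard accumulated after $T_w$ is dominated by $\mathrm{Exp}(1)$. Thus $\mathbb E|\Xi_{wv}(A)|^k\le2\,k!\,q_w$. The integral $\int\nabla\phi_{uv}\nabla\phi_{wv}$ still lies in $[-2h,2h]$, because each $\phi$ takes values in $[0,1]$ and has total variation at most $2$. It vanishes unless $w$ is infected.

Since $\xi$ is within a constant factor of a deterministic value, Bernstein's inequality applies. It shows that $A$ satisfies the new constraints (1), and that part 3 of Lemma 5.1 holds for candidates with bound $h\xi q_v$.

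*Responses.* Define all forecasts conditionally on the rates. Apply Corollary 4.2 to the component of the source among edges of positive rate. This gives $\mathbb Eg_w\le\varepsilon q_w$.

Let $R_u(s)$ be the jump at time $T_u$ of the conditional expectation of $F(t)$, evaluated at $t=T_u+s$. For the source, the jump is measured from $0$. The proof of Lemma 5.2 is unchanged.

To adapt Lemma 5.3, write
$$\phi_{wv}(t)=\mathbf 1\{T_w\le t<T_v\}-\mathbb E_\chi\mathbf 1\{T_w\le t-\chi,\ t<T_v\}.$$
Lemma 5.3 handles the first term. For the second, fix $s\le h$ and distinguish two cases.

- If $\chi>s$, the event $T_w\le t-\chi$ is decided before $T_u$. The jump then has size at most $\partial_uH_v^s$, and these sizes sum to at most $g_v$.
- If $\chi\le s$, which has probability at most $h$, the forecast is $\Pr[w\in\mathrm{Ball}_{s-\chi}(I)\text{ or }v\in\mathrm{Ball}_s(I)]-H_v^s(I)$. This is a difference of two monotone functions of $I$ with values in $[0,1]$. Its jumps have total size at most $2$, and they vanish if $w$ is never infected.

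For $x$ supported on candidates, using $h\le\varepsilon$ and $q_w\le3q_v/p$, we obtain
$$\mathbb E\sum_{u:\,T_u<T_v}|R_u(s)-x_u|\le\sum_w|x_w|\,(2\varepsilon q_w+4\varepsilon q_v+2hq_w)\le\frac{q_v\|x\|_1}{100}.$$

*Contraction.* Inequality (4) now holds with right side $q_v\|x\|_1/100$. Apply Cauchy–Schwarz using $\sum_{u\in S_v}\pi_{uv}\le3|S_v|q_v/p$. The two empirical bounds in Lemma 5.4 become
$$3\cdot10^{-5}\,\frac{p\,q_vh\|x\|_1^2}{|S_v|}\ \le\ \hat{\mathbb E}\int(\nabla F)^2\ \le\ \frac{9\,\xi q_v\|x\|_1}{p}.$$
So Lemma 5.4 holds with $pKh$ in place of $Kh$.

It remains to check that $A$ satisfies (2). Suppose $v$ has $d\ge1$ neighbors with $\pi_{uv}\ge q_v/3$. Let $\kappa$ be the sum of $r_{uv}\mathbf 1\{T_u<T_v\}$ over them. The event $T_u<T_v$ does not depend on the edge $\{u,v\}$, so $\mathbb E\kappa\ge dpq_v/3$. As before, $g_v\ge(\kappa/d)(1-e^{-hd})$. Hence $1-e^{-hd}\le3/1600$ and $d\le1/h$.

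With $O_p(\rho^2q^{-1}\log n)$ traces we have $pKh\ge44$. The halving argument of Theorem 5.5 then completes the proof. ∎

## References

[1] B. Abrahao, F. Chierichetti, R. Kleinberg, A. Panconesi. Trace complexity of network inference. *KDD*, 2013. arXiv:1308.2954.

[2] D. Aldous. Weak concentration for first passage percolation times on graphs and general increasing set-valued processes. arXiv:1604.06418, 2016.

[3] A.-L. Barabási, R. Albert. Emergence of scaling in random networks. *Science* 286, 1999.

[4] N. Berger, C. Borgs, J. Chayes, A. Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. *Ann. Probab.* 42, 2014.

[5] S. Bobkov, F. Nazarov. On convex bodies and log-concave probability measures with unconditional basis. *Geometric Aspects of Functional Analysis*, LNM 1807, 2003.

[6] A. Braunstein, A. Ingrosso, A. P. Muntoni. Network reconstruction from infection cascades. arXiv:1609.00432.

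[7] E. Candès, T. Tao. The Dantzig selector: statistical estimation when $p$ is much larger than $n$. *Ann. Statist.* 35, 2007.

[8] F. Chung, L. Lu. The average distances in random graphs with given expected degrees. *PNAS* 99, 2002.

[9] H. Daneshmand, M. Gomez-Rodriguez, L. Song, B. Schölkopf. Estimating diffusion network structures: recovery conditions, sample complexity and soft-thresholding algorithm. *ICML*, 2014.

[10] M. Dreveton, P. Mürmann, P. Thiran. Estimation and recovery of a planted dense subgraph from a single network cascade. arXiv:2610.08766, 2026.

[11] S. Gaïffas, A. Guilloux. High-dimensional additive hazards models and the Lasso. *Electron. J. Stat.* 6, 2012.

[12] M. Gomez-Rodriguez, J. Leskovec, A. Krause. Inferring networks of diffusion and influence. *KDD*, 2010.

[13] J. Hoffmann, C. Caramanis. Learning graphs from noisy epidemic cascades. arXiv:1903.02650, 2019.

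[14] E. Mossel, A. Sridhar. Finding super-spreaders in network cascades. arXiv:2403.03205, 2024.

[15] K. Mulmuley, U. Vazirani, V. Vazirani. Matching is as easy as matrix inversion. *Combinatorica* 7, 1987.

[16] P. Netrapalli, S. Sanghavi. Learning the graph of epidemic cascades. *SIGMETRICS*, 2012.

[17] K. Park, J. Honorio. Information-theoretic lower bounds for recovery of diffusion network structures. *ISIT*, 2016.

[18] J. Pouget-Abadie, T. Horel. Inferring graphs from cascades: a sparse recovery framework. *ICML*, 2015.

[19] A. Prékopa. On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34, 1973.

[20] A. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.

[21] S. van de Geer, P. Bühlmann. On the conditions used to prove oracle results for the Lasso. *Electron. J. Stat.* 3, 2009.
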